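\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sus}{\mathscr{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\te}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{K-Theoretic Duality for Hyperbolic Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

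\begin{abstract}
The $C^*$-algebras of a minimal hyperbolic groupoid and of its dual are shown to be Spanier--Whitehead dual, which answers a question of Nekrashevych. They are also shown to be stably isomorphic. The duality is a case of a general theorem which applies as well to arbitrary Smale spaces, to hyperbolic flows, and to the boundary action of every non-elementary hyperbolic group. It contains the duality theorems of Kaminker--Putnam--Whittaker and of Emerson.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a single duality theorem which covers hyperbolic homeomorphisms, hyperbolic flows, hyperbolic groups and hyperbolic groupoids.

Two separable nuclear $C^*$-algebras $A$ and $B$ are (odd) Spanier--Whitehead dual if there are classes $\delta\in KK^1(\C,A\te B)$ and $\Delta\in KK^1(A\te B,\C)$ with $\delta\te_B\Delta=1_A$ and $\delta\te_A\Delta=-1_B$. The K-theory of each algebra is then the K-homology of the other, with a shift of degree. Kaminker, Putnam and Whittaker \cite{KPW} proved that the stable and unstable Ruelle algebras of an irreducible Smale space are dual. Emerson \cite{Eme1} proved that $C(\partial\Gamma)\rtimes\Gamma$ is dual to itself when $\Gamma$ is a torsion-free hyperbolic group whose boundary has a continuous self-map without fixed points.

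Nekrashevych \cite{Nek3} found a common geometric setting for these two theorems. A hyperbolic groupoid $\fG$ is a Hausdorff groupoid of germs which is generated by contractions and has Gromov hyperbolic Cayley graphs, the two properties being suitably compatible. The boundaries of the Cayley graphs carry a dual groupoid $\fG^\top$. If $\fG$ is minimal, then $\fG^\top$ is hyperbolic and $\fG^{\top\top}$ is equivalent to $\fG$. In the introduction to \cite{Nek3} he asks for a generalization of both theorems to pairs of mutually dual hyperbolic groupoids.

We will work with what we call a \emph{hyperbolic pair} $(G,H)$ of \'etale groupoids (Definition \ref{def:pair}). The example to keep in mind is the pair of holonomy groupoids of the weak stable and weak unstable foliations of an Anosov flow. The definition is purely topological. It allows the phase space to have finite isotropy groups, and it involves no recurrence condition.

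\begin{theorem}\label{thm:main}
Let $(G,H)$ be a hyperbolic pair. Then $G$ and $H$ are amenable, and the following hold.
\begin{enumerate}
\item There are classes $\delta\in KK^1(\C,C^*(G)\te C^*(H))$ and $\Delta\in KK^1(C^*(G)\te C^*(H),\C)$ such that
\[ \delta\te_{C^*(H)}\Delta=1_{C^*(G)}\qquad\text{and}\qquad \delta\te_{C^*(G)}\Delta=-1_{C^*(H)}. \]
\item The groups $K_0(C^*(G))$ and $K_1(C^*(G))$ are finitely generated and have the same rank. The algebras $C^*(G)$ and $C^*(H)$ are $KK$-equivalent, so each is dual to itself.
\end{enumerate}
\end{theorem}

The conclusions depend only on the equivalence classes of the groupoids in the sense of \cite{MRW}.

\begin{theorem}\label{thm:examples}
Up to equivalence of groupoids, the following are hyperbolic pairs.
\begin{enumerate}
\item[(a)] A minimal hyperbolic groupoid and its dual; more generally, the two Ruelle groupoids of any locally diagonal Smale quasi-flow.
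\item[(b)] The groupoids of the stable and unstable Ruelle algebras of any Smale space, wandering points being allowed; also the weak stable and weak unstable groupoids of a compact, locally maximal hyperbolic set without fixed points of a smooth flow.
\item[(c)] The pair $G=H=\Gamma\ltimes\partial\Gamma$, for any non-elementary hyperbolic group $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:main}
Let $\fG$ be a minimal hyperbolic groupoid. Then $C^*(\fG)$ and $C^*(\fG^\top)$ are Spanier--Whitehead dual, and they are stably isomorphic Kirchberg algebras.
\end{cor}

Nekrashevych proves his duality theorem by realizing $\fG$ and $\fG^\top$ as the Ruelle groupoids of a Smale quasi-flow, so part (a) answers his question. We quote that structure theory, in the form stated in Section \ref{sec:groupoids}. Local diagonality cannot be omitted; see Section \ref{sec:remarks}. Part (b) removes the irreducibility hypothesis from \cite[Theorem 1.1]{KPW}. Part (c) removes both hypotheses from Emerson's theorem. Emerson and Nica \cite[Section 8]{EN} had expected the second of them to be unnecessary.

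Let us place the results and the method among earlier work. Duality for shifts of finite type is due to Kaminker and Putnam \cite{KP}. Duality for regular contracting self-similar groups \cite{Nek1} and groupoids \cite{BBGHSW} was obtained by reduction to \cite{KPW}. A Fredholm module for the class $\Delta$ of \cite{KPW} is constructed in \cite{GWZ}. For irreducible Smale spaces, Theorem \ref{thm:main}(2) was proved in \cite{KPW} under a finite rank hypothesis, which Proietti and Yamashita \cite{PY} later verified. That argument uses the Pimsner--Voiculescu sequence, and our algebras are not given as crossed products by $\Z$. Instead we show by a closing argument that the pairing of $\delta$ with $\Delta$ vanishes, and then apply Emerson's Lefschetz formula \cite{Eme2}.

The outline of the proof of Theorem \ref{thm:main}(1) comes from \cite{KPW}. There too $\delta$ is built from a partition of unity, $\Delta$ from two regular representations which commute modulo compact operators (as it is in \cite{Eme1}), and the product is reduced to a Toeplitz extension by a partial isometry and an untwisting automorphism. What is new is the passage to a flow, and Lemma \ref{lem:transport}, which replaces the bracket computations of \cite{KPW} by a connectedness argument that is insensitive to isotropy.

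Section 2 introduces hyperbolic pairs and Section 3 their $C^*$-algebras. Section 4 fixes our conventions for duality. The classes $\delta$ and $\Delta$ are constructed in Sections 5 and 6, and Theorem \ref{thm:main} is proved in Section 7. Section 8 contains the proofs of Theorem \ref{thm:examples} and Corollary \ref{cor:main}, and Section 9 some remarks and questions.

\section{Hyperbolic pairs}

Spaces and groupoids are second countable, locally compact and Hausdorff. A set or sequence is \emph{bounded} if it is relatively compact. We will use without comment that the orbit space of a proper action is again such a space, and that bounded sets and convergent sequences in it can be lifted.

Let $G$ and $H$ be \'etale groupoids. Let $Y$ be a space with commuting actions of $G$, $H$ and $\R$, where the anchor maps $p:Y\to G^0$ and $q:Y\to H^0$ are surjective. Thus $p$ is invariant under $H\times\R$ and $q$ under $G\times\R$. We write the flow as $y\mapsto y+t$, put $Z=Y/\R$, and call the points of $Z$ \emph{lines}. Suppose that
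\begin{enumerate}
\item[(H1)] $G\times\R$ and $H\times\R$ each act freely and properly on $Y$;
\item[(H2)] $(p,q):Z\to G^0\times H^0$ is a local homeomorphism;
\item[(H3)] $G\times H$ acts properly on $Y$, with compact quotient.
\end{enumerate}
The quotient in (H3) is the phase space, and (H2) is its local product structure.

Let $Y\times_pY=\{(y,y')\mid p(y)=p(y')\}$. By (H1) and (H3), the action $(g,h,h')(y,y')=(ghy,gh'y')$ of $G\times H\times H$ on this space is proper. Call the quotient $E^s$. The image of the diagonal in $E^s$ is compact, so it is the zero set of a proper continuous function $d^s:E^s\to[0,\infty)$. We regard $d^s$ as an invariant function on $Y\times_pY$; it vanishes exactly when $y'\in Hy$. Whether $d^s$ is bounded, or tends to zero, along a sequence does not depend on the choice of $d^s$. Exchanging $G$ and $H$ gives $E^u$ and a function $d^u$ on $Y\times_qY$. The last axiom is the following.
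\begin{enumerate}
\item[(H4)] Each point of $Y\times_pY$ has a neighbourhood on which there is a bounded real function $\beta^s$ such that, uniformly on that neighbourhood,
\[ d^s\big(y+t,\;y'+\beta^s(y,y')+t\big)\to0\qquad\text{as }t\to+\infty. \]
The same holds for $Y\times_qY$, with $d^u$, a function $\beta^u$, and $t\to-\infty$.
\end{enumerate}

\begin{definition}\label{def:pair}
The pair $(G,H)$ is a \emph{hyperbolic pair} if there is a space $Y$ satisfying (H1)--(H4).
\end{definition}

Until Section 8 we fix $G$, $H$ and $Y$. Exchanging $G$ and $H$ and reversing the flow preserves the axioms, so each statement below has a \emph{mirror} statement.

\begin{lemma}\label{lem:move}
Let $(y_n,y_n')\in Y\times_pY$, $g_n\in G$ and $h_n\in H$.
\begin{enumerate}
\item If $g_nh_ny_n$ and $d^s(y_n,y_n')$ are bounded, then $g_nh_n'y_n'$ is bounded for some $h_n'\in H$.
\item If $g_nh_ny_n\to y$ and $d^s(y_n,y_n')\to0$, then $g_nh_n'y_n'\to y$ for some $h_n'\in H$.
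\end{enumerate}
\end{lemma}

\begin{proof}
By invariance we may assume that $g_n$ and $h_n$ are units. Since $d^s$ is proper on $E^s$, some translates $(\bar g_n\bar h_ny_n,\bar g_nh_n'y_n')$ are bounded. As $y_n$ is bounded, so is $\bar g_n$ by (H3), and hence so is $h_n'y_n'$. In case (2), each limit point $y'$ of $h_n'y_n'$ has $d^s(y,y')=0$. Thus $Hy_n'\to Hy$ in $H\backslash Y$, and we lift this sequence.
\end{proof}

\begin{lemma}\label{lem:beta}
The functions in (H4) fit together to a continuous invariant function $\beta^s$ on $Y\times_pY$, and
\[ \beta^s(y,y')+\beta^s(y',y'')=\beta^s(y,y''),\qquad \beta^s(y+t,y)=t. \]
For each $C$, on the set of pairs with $d^s(y,y')\le C$ and $\beta^s(y,y')=0$, the quantity $d^s(y+t,y'+t)$ is uniformly bounded for $t\ge0$ and tends to zero uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
By cocompactness and Lemma \ref{lem:move}(2), the condition $d^s(y_n,y_n')\to0$ is an equivalence relation on sequences. If two admissible values of $\beta^s(y,y')$ differ by $r$, it follows that $d^s(y'+t,y'+r+t)\to0$. By cocompactness $d^s(v,v+r)=0$ for some $v$, and $r=0$ by (H1). This uniqueness gives the patching, the invariance and the two identities. If $(y_n,y_n')\to(y,y')$, then by the uniformity in (H4) each limit point of the bounded sequence $\beta^s(y_n,y_n')$ is an admissible value at $(y,y')$. So $\beta^s$ is continuous. Finally, each pair with $d^s\le C$ is a translate of a pair in a fixed compact set, to which (H4) applies.
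\end{proof}

\section{$C^*$-algebras}

We first average along the flow, as one averages along geodesic rays for a hyperbolic group; see \cite{Ada} and Germain's appendix to \cite{AR}.

\begin{prop}\label{prop:amenable}
The groupoids $G$ and $H$ are amenable.
\end{prop}

\begin{proof}
By (H3) there is $\kappa\ge0$ in $C_c(Y)$ with $\sum_{g,h}\kappa(ghy)=1$ for all $y$. Then $\mu_y(g)=\sum_h\kappa(ghy)$ is a probability measure on $s^{-1}(p(y))$. It is continuous in $(g,y)$, it has bounded support for bounded $y$, and $\mu_{g'hy}(g)=\mu_y(gg')$. By Lemma \ref{lem:move}(2), $d^s(y_n,y_n')\to0$ implies $\|\mu_{y_n}-\mu_{y_n'}\|_1\to0$. Put $\mu_y^T=\frac1T\int_0^T\mu_{y+t}\,dt$. By (H4), $\|\mu^T_y-\mu^T_{y'}\|_1\to0$ as $T\to\infty$, uniformly on compact subsets of $Y\times_pY$.

Choose a locally finite partition of unity $(\kappa_j)$ on $G^0$ and continuous sections $\sigma_j$ of $p$ over the supports, and put $m^T_x=\sum_j\kappa_j(x)\mu^T_{\sigma_j(x)}$. These are continuous families of probability measures, and $\sum_g|m^T_{r(g')}(g)-m^T_{s(g')}(gg')|\to0$ uniformly for $g'$ in compact sets. So $G$ is amenable, and the mirror argument applies to $H$.
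\end{proof}

Next we pass to equivalent groupoids which act on a common countable set. Choose countable dense sets $P\subset G^0$ and $Q\subset H^0$. Let $Z_Q$ be the topological disjoint union of the fibres of $q:Z\to H^0$ over the points of $Q$, and define $Y_Q$ likewise. A sequence converges in $Y_Q$ exactly when it converges in $Y$ and $q$ is eventually constant. By (H2), $p:Z_Q\to G^0$ is a surjective local homeomorphism, and $G$ acts freely and properly on $Z_Q$. Therefore
\[ G'=G\backslash(Z_Q\times_pZ_Q) \]
is an \'etale groupoid equivalent to $G$. It acts on $Z_Q$ by $[z',z]z=z'$, with anchor the quotient map $p':Z_Q\to G\backslash Z_Q$, and it acts freely and transitively on each fibre of $p$. We lift this action to $Y_Q$ by requiring that $\beta^s(y,\gamma y)=0$. The lifted action is continuous and commutes with $G\times\R$. In the same way we obtain $Z_P$, $Y_P$ and a groupoid $H'$, with anchor $q'$. We define
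\[ R^s=C^*(G'),\qquad R^u=C^*(H'). \]
These algebras are Morita equivalent to $C^*(G)$ and $C^*(H)$ \cite{MRW}, so it suffices to prove Theorem \ref{thm:main} for them. By amenability they are nuclear, agree with the reduced algebras \cite{AR}, and satisfy the Universal Coefficient Theorem \cite{Tu}.

Choosing a base point in each fibre, we obtain continuous functions $\theta^s$ on $Y_P$ and $\theta^u$ on $Y_Q$ with
\[ \beta^s(y,y')=\theta^s(y)-\theta^s(y'),\qquad \beta^u(y,y')=\theta^u(y)-\theta^u(y'). \]
Both increase at unit speed along the flow, $\theta^s$ is $H$-invariant, and $\theta^u$ is $G$-invariant. The formula $c_G(\gamma)=\theta^u(\gamma y)-\theta^u(y)$ defines a continuous cocycle on $G'$, and $c_H(\omega)=\theta^s(y)-\theta^s(\omega y)$ defines one on $H'$.

For $z\in Z_Q$ let $z^-$ be the point of the line $z$ where $\theta^u=0$. For $z\in Z_P$ let $z^+$ be the point where $\theta^s=0$. On the countable set
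\[ \Lambda=Z_P\cap Z_Q \]
define the \emph{length} $\ell(z)$ by $z^+=z^-+\ell(z)$. Both $G'$ and $H'$ act on $\Lambda$, and
\begin{equation}\label{eq:length}
\ell(\gamma z)=\ell(z)+c_G(\gamma),\qquad \ell(\omega z)=\ell(z)+c_H(\omega).
\end{equation}
The set $\Lambda$ plays the role of $X^h(P,Q)\times\Z$ in \cite{KPW}.

Let $\h=\ell^2(\Lambda)$, with basis $(\ep_z)$. Until Section 8, $S$ and $T$ denote open bisections of $G'$ and $H'$. We regard them as partially defined maps, and regard $a\in C_c(S)$ and $b\in C_c(T)$ as functions on $s(S)$ and $s(T)$. The formulas
\[ \pi_s(a)\ep_z=a(p'(z))\,\ep_{Sz},\qquad \pi_u(b)\ep_z=b(q'(z))\,\ep_{Tz} \]
define representations of $R^s$ and $R^u$; a term which is undefined is read as zero. Each is a direct sum of regular representations over a set of orbits with dense union, and so is faithful.

\begin{lemma}\label{lem:finite}
A subset of $\Lambda$ on which $p'$, $q'$ and $\ell$ are bounded is finite.
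\end{lemma}

\begin{proof}
For $z$ in the subset there are $g$ and $h$ such that $gz^-$ and $hz^-$ lie in fixed compact subsets of $Y_Q$ and $Y_P$. By (H3), $(g^{-1},h)$ is bounded, so $z$ is bounded in $Z$. Also $q(z)=q(gz)$ and $p(z)=p(hz)$ take finitely many values. Now use (H2).
\end{proof}

The next lemma is the main geometric step. Far along a line, the effect of $S$ can be almost undone by an element of $H$. The lemma says that this element does not depend on the line used to find it.

\begin{lemma}\label{lem:transport}
Let $y_n,\tilde y_n\in Y_Q$, with $\theta^u(y_n)\to+\infty$ and $p'(y_n)\to x\in s(S)$. Suppose that, in $Y$,
\[ g_nh_ny_n\to y\qquad\text{and}\qquad\tilde g_nh_n\tilde y_n\to\tilde y. \]
Then $\theta^u(\tilde y_n)\to+\infty$, $p'(\tilde y_n)\to x$, and there are $h_n'\in H$ with
\[ g_nh_n'Sy_n\to y\qquad\text{and}\qquad \tilde g_nh_n'S\tilde y_n\to\tilde y. \]
\end{lemma}

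\begin{proof}
We have $\theta^u(y_n)-\theta^u(\tilde y_n)\to\beta^u(y,\tilde y)$. After moving $\tilde y_n$ by a convergent sequence of times, we may assume that $\theta^u(y_n)=\theta^u(\tilde y_n)=L_n$. Put $v_n=y_n-L_n$ and $\tilde v_n=\tilde y_n-L_n$. Since $d^u(y_n,\tilde y_n)$ is bounded, the mirror of Lemma \ref{lem:beta} gives $d^u(v_n,\tilde v_n)\to0$, and a constant $C$ with
\[ d^u(v_n+t,\tilde v_n+t)\le C\qquad(t\le L_n). \]
We are free to replace $y_n$ and $\tilde y_n$ by $G$-translates. So we may assume that $v_n\to v$ in $Y_Q$, where $p'(v)=x$, and then, by the mirror of Lemma \ref{lem:move}(2), that $\tilde v_n\to v$. This proves the first two assertions. It also shows that, after discarding finitely many $n$,
\begin{equation}\label{eq:sides}
d^s(v_n+t,Sv_n+t)+d^s(\tilde v_n+t,S\tilde v_n+t)\to0\quad\text{as }t\to\infty,\text{ uniformly in }n.
\end{equation}

Consider the quadruples $(w,w',\tilde w,\tilde w')\in Y^4$ with
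\[ p(w)=p(w'),\quad p(\tilde w)=p(\tilde w'),\quad q(w)=q(\tilde w),\quad q(w')=q(\tilde w'),\quad d^u(w,\tilde w)\le C. \]
The groupoid $G^2\times H^2$ acts on these, sending such a quadruple to $(ghw,gh'w',\tilde gh\tilde w,\tilde gh'\tilde w')$. By (H3) and (H1) the action is already proper on the first three coordinates. Let $\mathcal R$ be the quotient, and let $m=d^s(w,w')+d^s(\tilde w,\tilde w')$, a continuous function on $\mathcal R$. Let $\mathcal D\subset\mathcal R$ consist of the classes of the quadruples $(w,w,\tilde w,\tilde w)$. It is compact, being an image of $\{d^u\le C\}\subset E^u$.

A quadruple with $m=0$ has the form $(w,hw,\tilde w,\tilde h\tilde w)$, where $h$ and $\tilde h$ have the same source and range and, by (H1), depend continuously on the quadruple. Its class lies in $\mathcal D$ exactly when $h^{-1}\tilde h$ is a unit. Since $H$ is \'etale, $\mathcal D$ is open in $m^{-1}(0)$. Hence $\mathcal D$ has arbitrarily small bounded open neighbourhoods $N$ with $\overline N\cap m^{-1}(0)=\mathcal D$. For such an $N$ there is $\epsilon>0$ with $m\ge\epsilon$ on the boundary of $N$.

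Let $\rho_n(t)\in\mathcal R$ be the class of $(v_n+t,Sv_n+t,\tilde v_n+t,S\tilde v_n+t)$, for $t\le L_n$. As $n\to\infty$ it converges to the class $\rho(t)$ of $(v+t,Sv+t,v+t,Sv+t)$. The map $(w,w')\mapsto(w,w',w,w')$ induces a continuous map $E^s\to\mathcal R$ taking $\{d^s=0\}$ into $\mathcal D$. So $\rho(t)\in N$ for large $t$. Using \eqref{eq:sides}, fix $t_0$ such that $\rho(t_0)\in N$ and $m(\rho_n(t))<\epsilon$ whenever $t_0\le t\le L_n$. For large $n$ the path $\rho_n|_{[t_0,L_n]}$ starts in $N$ and cannot meet its boundary, so $\rho_n(L_n)\in N$. Thus the sequence $\rho_n(L_n)$ is bounded and all its limit points lie in $\mathcal D$.

By \eqref{eq:sides} and Lemma \ref{lem:move}(2) there are $h_n'$ with $g_nh_n'Sy_n\to y$. Then $\rho_n(L_n)$ is the class of
\[ (g_nh_ny_n,\ g_nh_n'Sy_n,\ \tilde g_nh_n\tilde y_n,\ \tilde g_nh_n'S\tilde y_n). \]
The first three coordinates converge to $(y,y,\tilde y)$, so the fourth is bounded, by properness. If $w$ is a limit point of it, then the class of $(y,y,\tilde y,w)$ lies in $\mathcal D$, and so $w=\tilde y$.
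\end{proof}

\section{Noncommutative duality}\label{sec:duality}

Let $\Sus=C^*(\R)\cong C_0(\R)$. We write $\lambda(k)$ for convolution by $k\in\Sus$ on $L^2(\R)$, and $\chi$ for the projection onto $L^2[0,\infty)$. The commutator $[\lambda(k),\chi]$ is compact. The map $k\mapsto\lambda(k)\chi$ into the Calkin algebra defines the Wiener--Hopf extension, whose class $\mathcal T_0$ generates $KK^1(\Sus,\C)$. By Bott periodicity \cite[Section 19.2]{Bla}, $x\mapsto\mathcal T_0\te x$ identifies $KK(A,A)$ with $KK^1(\Sus\te A,A)$.

We will give $\delta$ as a homomorphism $\Sus\to A\te B\te\K$, and $\Delta$ by the Busby invariant of an extension of $A\te B$ by $\K$. Our algebras are nuclear, so all the extensions are semisplit. The product $\delta\te_B\Delta\in KK^1(\Sus\te A,A)$ is obtained as follows: regard $\Delta$ as an extension of $B\te A$, tensor it with $A\te\K$, and pull back along $\delta\te\mathrm{id}_A$. The product $\delta\te_A\Delta$ is obtained by exchanging $A$ and $B$.

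We will use two known consequences of duality. Suppose that $A$ and $B$ are dual, separable and nuclear, and satisfy the Universal Coefficient Theorem. Then their K-groups are finitely generated \cite[Section 4.4]{KPW}. Moreover, Emerson's Lefschetz formula \cite[Section 2]{Eme2}, applied to the identity, computes the index pairing:
\begin{equation}\label{eq:euler}
\langle\delta,\Delta\rangle=\pm\big(\rank K_0(A)-\rank K_1(A)\big).
\end{equation}

\section{The K-theory duality class}\label{sec:delta}

The class $\delta$ is convolution along the flow, written in terms of flow boxes. Put
\[ Y'=(G\times H)\backslash\{(z_1,y,z_2)\in Z_Q\times Y\times Z_P\mid p(z_1)=p(y),\ q(y)=q(z_2)\}, \]
where $(g,h)$ sends a triple to $(gz_1,ghy,hz_2)$. The groupoids $G'$ and $H'$ act on the outer coordinates and $\R$ acts on the middle one. This is the space which corresponds to $Y$ under the equivalence of $G\times H$ with $G'\times H'$. In particular $G'\times H'$ acts properly and cocompactly on $Y'$, the flow is free and proper, and $(p',q')$ is a local homeomorphism on $Y'/\R$.

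So $Y'$ is covered by open \emph{flow boxes} $U\times V\times\R$, in which the first two coordinates are $p'(z_1)$ and $q'(z_2)$ and the flow translates the third. Choose finitely many boxes $U_i\times V_i\times\R$, $i\in I$, and functions $f_i\ge0$ in $C_c(U_i\times V_i\times\R)$, such that
\begin{equation}\label{eq:partition}
\sum_i\sum_{z_1,z_2}f_i[z_1,y,z_2]^2=1\qquad(y\in Y).
\end{equation}
This is possible because the inner sum is a sum over the translates of a point by $G'\times H'$.

If $p'(z_1)\in U_i$ and $q'(z_2)\in V_i$, there is a unique $y=y_i(z_1,z_2)$ for which $[z_1,y,z_2]$ is the point $(p'(z_1),q'(z_2),0)$ of the $i$th box. The map $y_i$ is continuous, and $y_i(gz_1,hz_2)=gh\,y_i(z_1,z_2)$. We denote the line of $y_i(z_1,z_2)$ by $z_1*_iz_2$. It lies in $\Lambda$ when $z_1$ and $z_2$ do. Let $\Omega_{ij}\subset G'\times H'$ be the open set of arrows which carry a line of the $j$th box to a line of the $i$th. Thus
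\begin{equation}\label{eq:omega}
(\gamma z_1)*_i(\omega z_2)=z_1*_jz_2\qquad\text{for }(\gamma,\omega)\in\Omega_{ij}.
\end{equation}

Let $Y_\Lambda$ be the union of the lines in $\Lambda$. We identify $L^2(Y_\Lambda)$ with $\h\te L^2(\R)$ by means of $(z,t)\mapsto z^-+t$, and let $\lambda(k)$ and $\chi$ act on the second factor. Put $\cL=L^2(\R)^I$, and define $W:L^2(Y_\Lambda)\to\h\te\h\te\cL$ by
\[ (W\zeta)_i(z_1,z_2,t)=f_i(p'(z_1),q'(z_2),t)\;\zeta(y_i(z_1,z_2)+t). \]
By \eqref{eq:partition}, $W$ is an isometry. We represent $R^s\te R^u$ on $\h\te\h$ by $\pi_s\te\pi_u$.

\begin{lemma}\label{lem:delta}
For $k\in C_c(\R)$, the $(i,j)$ entry of $W\lambda(k)W^*$ belongs to $C_c(\Omega_{ij},\K(L^2(\R)))$. Consequently $W\lambda(\Sus)W^*\subset R^s\te R^u\te\K(\cL)$.
\end{lemma}

\begin{proof}
Since $\lambda(k)$ acts on each line separately, the matrix coefficient from $(z_1,z_2)$ to $(z_1',z_2')$ vanishes unless $z_1'*_iz_2'=z_1*_jz_2$. In that case $(z_1',z_2')=(\gamma z_1,\omega z_2)$ for a unique $(\gamma,\omega)\in\Omega_{ij}$, and the coefficient is the integral operator with kernel
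\[ f_i(r(\gamma),r(\omega),t)\;k(t-t'-\sigma(\gamma,\omega))\;f_j(s(\gamma),s(\omega),t'). \]
Here $\sigma$ is the continuous function defined by $y_j(z_1,z_2)=y_i(\gamma z_1,\omega z_2)+\sigma(\gamma,\omega)$. The kernel has compact support in $\Omega_{ij}\times\R^2$ because the action on $Y'$ is proper.
\end{proof}

\begin{definition}
The class $\delta$ is that of the homomorphism $\delta(k)=W\lambda(k)W^*$ from $\Sus$ to $R^s\te R^u\te\K(\cL)$.
\end{definition}

\section{The K-homology duality class}

We first show that $G'$ and $H'$ commute on long elements of $\Lambda$.

\begin{lemma}\label{lem:commute}
Let $z_n\in\Lambda$ satisfy $\ell(z_n)\to+\infty$, $p'(z_n)\to x\in s(S)$ and $q'(z_n)\to x'$. Then $q'(Sz_n)\to x'$. If $x'\in s(T)$, then also $p'(Tz_n)\to x$, and $STz_n=TSz_n$ for large $n$.
\end{lemma}

\begin{proof}
Put $y_n=z_n^+$, so that $\theta^u(y_n)=\ell(z_n)$. Choose $h_n$ with $h_ny_n\to y$ in $Y_P$. Lemma \ref{lem:transport}, with $\tilde y_n=y_n$, gives $h_n'Sy_n\to y$. Since $p$ is unchanged, the convergence holds in $Y_P$, and so $q'(Sz_n)\to x'$.

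If $x'\in s(T)$, then $h_nTy_n\to Ty$, and we apply Lemma \ref{lem:transport} with $\tilde y_n=Ty_n$. We obtain $p'(Tz_n)\to x$, and $h_n'$ with $h_n'Sy_n\to y$ and $h_n'STy_n\to Ty$. Also $h_n'TSy_n=Th_n'Sy_n\to Ty$ in $Y_P$. For large $n$ both $h_n'STz_n$ and $h_n'TSz_n$ lie over $(p(Ty),r(h_n'))$. They have the same limit, so they are eventually equal by (H2).
\end{proof}

Let $e_R$ be the projection of $\h$ onto the span of the $\ep_z$ with $\ell(z)\ge R$, and put $e=e_0$.

\begin{lemma}\label{lem:tau}
For $a\in R^s$ and $b\in R^u$, the operators $\pi_s(a)\pi_u(b)e_R$ and $\pi_u(b)\pi_s(a)e_R$ have the same image $\tau(a\te b)$ in the Calkin algebra of $\h$. This image does not depend on $R$, and $\tau$ extends to a $*$-homomorphism on $R^s\te R^u$.
\end{lemma}

\begin{proof}
We may assume that $a\in C_c(S)$ and $b\in C_c(T)$. Then
\begin{align*}
\pi_s(a)\pi_u(b)\ep_z&=a(p'(Tz))\,b(q'(z))\,\ep_{STz},\\
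\pi_u(b)\pi_s(a)\ep_z&=b(q'(Sz))\,a(p'(z))\,\ep_{TSz}.
\end{align*}
By \eqref{eq:length}, $\pi_s(a)$ and $\pi_u(b)$ change the length by a bounded amount. By Lemma \ref{lem:finite}, applied to $Tz$ or $Sz$, each product vanishes on all but finitely many $\ep_z$ with $\ell(z)$ in a given bounded interval. So, modulo finite rank operators, each product commutes with $e$, and its product with $e_R$ is independent of $R$.

The commutator $[\pi_s(a),\pi_u(b)]$ has at most two non-zero entries in each row and column. To see that $[\pi_s(a),\pi_u(b)]e_R$ is compact, it therefore suffices to show that $[\pi_s(a),\pi_u(b)]\ep_{z_n}\to0$ in norm when $\ell(z_n)\to\infty$. By symmetry, and after passing to a subsequence, we may assume that $\pi_u(b)\pi_s(a)\ep_{z_n}\ne0$, that $p'(z_n)\to x\in s(S)$, and that $q'(Sz_n)\to x'\in s(T)$. Lemma \ref{lem:commute}, applied to $S^{-1}$ and $Sz_n$, gives $q'(z_n)\to x'$. A second application shows that $STz_n=TSz_n$ for large $n$, and that both coefficients tend to $a(x)b(x')$.

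It follows that $\tau$ preserves adjoints. For another such pair $a',b'$ and large $R$ we have, modulo compact operators,
\[ \pi_s(a)\pi_u(b)e\,\pi_s(a')\pi_u(b')e\equiv\pi_s(a)\pi_u(b)\pi_s(a')e_{-R}\,\pi_u(b')e\equiv\pi_s(aa')\pi_u(bb')e. \]
So $\tau$ is a $*$-homomorphism on the algebraic tensor product, and it extends by nuclearity.
\end{proof}

\begin{definition}
The class $\Delta\in KK^1(R^s\te R^u,\C)$ is that of the extension with Busby invariant $\tau$.
\end{definition}

\section{Proof of the main result}

\subsection{The Kasparov products}

For a Hilbert space $\mathcal M$, we use $\pi_s$ to regard the Hilbert module $R^s\te\mathcal M$ as a space of operators $\h\to\h\te\mathcal M$. Adjointable operators between such modules are then operators between the spaces $\h\te\mathcal M$, with the same norm. In this subsection $\equiv$ denotes equality modulo compact module operators.

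Let $\phi\in C_c(\R)$, viewed as a vector in the $i$th summand of $\cL$, and put $\xi=f_i\phi\in C_c(Y')$. The operator $A_\xi:v\mapsto W^*(v\te\phi)$ from $\h\te\h$ to $L^2(Y_\Lambda)$ is given by
\[ (A_\xi v)(y)=\sum_{w,z\in\Lambda}\xi[w,y,z]\,v(w,z). \]
For fixed $z$, the kernel $\xi[w,z_0^-+t,z]$ is a continuous function of $([z_0,w],t)\in G'\times\R$. It has compact support, because $H$ acts properly on $Z_P$. Hence
\begin{equation}\label{eq:column}
A_\xi(\,\cdot\te\ep_z)\in R^s\te L^2(\R).
\end{equation}
In the other direction, if $y$ is bounded in $Y_Q$ and $[w,y,z]\in\supp f_i$, then by (H3) $w$ is bounded in $Z_Q$ and $z$ lies in a finite set. So $W$ maps $C_c(G'\times\R)$ into $C_c(G'\times\Lambda\times\R)^I$. Together with \eqref{eq:column}, this shows that $W$ is an adjointable isometry from $R^s\te L^2(\R)$ to $R^s\te\h\te\cL$.

The action of $G'$ on $Y_\Lambda$ gives a representation $\tilde\pi$, where $(\tilde\pi(a)\zeta)(Sy)=a(p'(y))\zeta(y)$ for $a\in C_c(S)$. We have $\gamma(z^-+t)=(\gamma z)^-+t+c_G(\gamma)$. After Fourier transform in $t$, therefore, $\tilde\pi(a)$ is multiplication by $u\mapsto\alpha_u(a)$, where $\alpha_u(a)=e^{iuc_G}a$ is the one-parameter automorphism group of $R^s$ defined by $c_G$. In particular $\tilde\pi$ is a representation of $R^s$ on the module $R^s\te L^2(\R)$. It commutes with $\lambda$, and $\tilde\pi(a)[\lambda(k),\chi]\equiv0$.

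\begin{lemma}\label{lem:key}
For $a\in R^s$ and $\xi$ as above, $A_\xi(1\te\pi_s(a)e)\equiv\tilde\pi(a)\chi A_\xi$.
\end{lemma}

\begin{proof}
Let $a\in C_c(S)$. The difference $D$ of the two operators has kernel $D_1-D_2$, where
\begin{align*}
D_1(y';w,z)&=1_{\{\ell(z)\ge0\}}\;a(p'(z))\;\xi[w,y',Sz],\\
D_2(y';w,z)&=1_{\{\theta^u(y)\ge0\}}\;a(p'(y))\;\xi[w,y,z],\qquad y=S^{-1}y'.
\end{align*}
By \eqref{eq:column}, $D(1\te1_F)$ is compact for each finite set $F\subset\Lambda$. For each $y'$, the number of pairs $(w,z)$ in the support of either kernel is uniformly bounded, because $G'\times H'$ acts properly on $Y'$. For each $(w,z)$, the set of $y'$ in the support has uniformly bounded measure. The Schur test gives
\[ \|D(1\te1_{\Lambda\setminus F})\|\le C\sup_{y',\,w,\,z\notin F}|D_1-D_2|. \]
So it suffices to prove that $D_1-D_2\to0$ along a subsequence of any sequence $(y_n';w_n,z_n)$ in which the $z_n$ are distinct. We may assume that one of the two kernels is non-zero for all $n$.

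Suppose that $D_2\neq0$, and put $y_n=S^{-1}y_n'$. Passing to a subsequence, we have $p'(y_n)\to x\in s(S)$ and, for suitable $g_n$ and $h_n$,
\[ g_nw_n\to w\text{ in }Z_Q,\qquad g_nh_ny_n\to y\text{ in }Y,\qquad h_nz_n^+\to z^+\text{ in }Y_P. \]
Thus $d^u(y_n,z_n^+)$ and $\theta^u(y_n)-\ell(z_n)=\beta^u(y_n,z_n^+)$ are bounded. If $\theta^u(y_n)$ were bounded along a subsequence, some $G$-translates of $y_n$ would be bounded in $Y_Q$. By the mirror of Lemma \ref{lem:move}(1), $p'(z_n)$ would then be bounded, as would $q'(z_n)$ and $\ell(z_n)$. This contradicts Lemma \ref{lem:finite}. Since $\theta^u(y_n)\ge0$, we conclude that $\theta^u(y_n)\to+\infty$.

Now Lemma \ref{lem:transport} applies with $\tilde y_n=z_n^+$. It gives $\ell(z_n)\to\infty$, $p'(z_n)\to x$, and $h_n'$ with $g_nh_n'y_n'\to y$ and $h_n'Sz_n\to z$ in $Z_P$. Hence $[w_n,y_n',Sz_n]\to[w,y,z]$, and both $D_1$ and $D_2$ tend to $a(x)\xi[w,y,z]$.

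Suppose instead that $D_1\ne0$. We may assume that $p'(z_n)\to x\in s(S)$, and that $g_nw_n\to w$, $g_nh_ny_n'\to y$ and $h_n(Sz_n)^+\to z^+$ as above. The lengths $\ell(Sz_n)$ are bounded below, so they tend to $+\infty$ by Lemma \ref{lem:finite}. Apply Lemma \ref{lem:transport} to $S^{-1}$ and the sequences $(Sz_n)^+$ and $y_n'$. It shows that $y_n=S^{-1}y_n'$ is defined for large $n$, that $\theta^u(y_n)\to\infty$ and $p'(y_n)\to x$, and that $[w_n,y_n,z_n]\to[w,y,z]$. Again both kernels tend to $a(x)\xi[w,y,z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Section \ref{sec:duality}, the product $\delta\te_{R^u}\Delta$ has Busby invariant
\[ k\te a\mapsto W\lambda(k)W^*\,(1\te\pi_s(a)e\te1) \]
on the module $R^s\te\h\te\cL$. Choose an orthonormal basis of $\cL$ consisting of vectors $\phi$ as above, and let $E_m$ be the projection onto the first $m$ of them. By Lemma \ref{lem:key},
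\[ \lambda(k)W^*(1\te\pi_s(a)e\te E_m)\equiv\tilde\pi(a)\chi\,\lambda(k)W^*(1\te1\te E_m). \]
Since $\lambda(k)W^*=W^*\delta(k)$, Lemma \ref{lem:delta} shows that $\lambda(k)W^*(1\te1\te E_m)\to\lambda(k)W^*$ in norm. Letting $m\to\infty$, we find that the Busby invariant is $k\te a\mapsto W\tilde\pi(a)\lambda(k)\chi W^*$. Conjugation by the isometry $W$ only adds a zero summand. So the product is represented on $R^s\te L^2(\R)$ by
\[ \tau_1(k\te a)=\tilde\pi(a)\lambda(k)\chi. \]

We now untwist, as in \cite[Section 7]{KPW}. For $0\le r\le1$ define an automorphism of $\Sus\te R^s\cong C_0(\R,R^s)$ by $(\Theta_rf)(u)=\alpha_{ru}(f(u))$. Then $\tau_1=\tau_0\circ\Theta_1$, where $\tau_0(k\te a)=a\te\lambda(k)\chi$ represents $\mathcal T_0\te1_{R^s}$. Since $\Theta_1$ is homotopic to $\Theta_0=\mathrm{id}$, we obtain $\delta\te_{R^u}\Delta=1_{R^s}$.

Finally, apply this to the mirror system. The pair $(\theta^s,\theta^u)$ is replaced by $(-\theta^u,-\theta^s)$. So $\Lambda$ and $\ell$ are unchanged, and $\Delta$ changes only by the flip of the factors. The homomorphism $\delta$ changes by the flip and by the reflection $t\mapsto-t$, which acts as $-1$ in $KK(\Sus,\Sus)$. Hence $\delta\te_{R^s}\Delta=-1_{R^u}$.
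\end{proof}

\subsection{The Euler characteristic}

We will show that $\langle\delta,\Delta\rangle=0$. The pairing is the index of an operator on long orbit segments whose two ends lie in a common flow box. Such a segment nearly closes up, and the operator merely moves the place at which the loop is cut. The period of the loop should therefore be preserved. We will recover it by iterating the operation $*_i$, which acts like concatenation.

\begin{lemma}\label{lem:concat}
Let $z_n,w_n\in\Lambda$. Suppose that $p'(z_n)$ converges in $U_i$ and $q'(w_n)$ converges in $V_i$.
\begin{enumerate}
\item The sequence $\ell(z_n*_iw_n)-\ell(z_n)-\ell(w_n)$ is bounded.
\item If $\ell(z_n)\to+\infty$ and $q'(z_n)\to x\in s(T)$, then $q'(z_n*_iw_n)\to x$, and $(Tz_n)*_iw_n=T(z_n*_iw_n)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_n$ and $h_n$ with $g_nz_n\to z$ in $Z_Q$ and $h_nw_n\to w$ in $Z_P$. Put $y_n=y_i(z_n,w_n)$, so that $g_nh_ny_n\to y=y_i(z,w)$. The quantity in (1) equals $\beta^u(y_n,w_n^+)+\beta^s(z_n^-,y_n)$, which converges to $\beta^u(y,w^+)+\beta^s(z^-,y)$.

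For (2), note that $\theta^s(z_n^-)\to-\infty$. The mirror of Lemma \ref{lem:transport}, applied to $z_n^-$ and $y_n$, gives $q'(y_n)\to x$, and $g_n'$ with $g_n'T(z_n^-)\to z^-$ and $g_n'h_nTy_n\to y$. Hence the two sequences
\[ g_n'h_nT(z_n*_iw_n)\qquad\text{and}\qquad g_n'h_n\big((Tz_n)*_iw_n\big)=(g_n'Tz_n)*_i(h_nw_n) \]
converge to $z*_iw$. Both lie over $(r(g_n'),r(h_n))$, so they are eventually equal by (H2).
\end{proof}

\begin{prop}\label{prop:index}
We have $\langle\delta,\Delta\rangle=0$.
\end{prop}

\begin{proof}
Choose $k\in C_c(\R)$ such that $1+k$ is invertible and generates $K_1(\Sus)$. By Lemma \ref{lem:delta}, $\delta(k)$ is a limit of finite sums of terms $a\te b\te e_{ij}\te k'$. Here $e_{ij}$ is a matrix unit, $k'\in\K(L^2(\R))$, $a\in C_c(S)$, $b\in C_c(T)$ and $S\times T\subset\Omega_{ij}$. Fix a sufficiently close sum. Then for every $R$ the operator
\[ F_R=1+\sum\pi_u(b)\pi_s(a)e_R\te e_{ij}\te k' \]
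on $\ell^2(\Lambda\times I)\te L^2(\R)$ is Fredholm, of index $\pm\langle\delta,\Delta\rangle$.

For each term choose compact neighbourhoods $M\subset s(S)$ of $\supp a$ and $N\subset s(T)$ of $\supp b$. Choose compact sets $K_i\subset U_i$ and $L_i\subset V_i$ so large that, for each term,
\[ M\subset K_j,\qquad SM\subset K_i,\qquad N\subset L_j,\qquad TN\subset L_i. \]
Let $L_i^+\subset V_i$ be a compact neighbourhood of $L_i$, and put
\begin{align*}
\Lambda_i&=\{w\in\Lambda\mid q'(w)\in L_i^+\},\\
\Sigma&=\{(z,i)\in\Lambda\times I\mid p'(z)\in K_i,\ q'(z)\in L_i,\ \ell(z)\ge R_0\}.
\end{align*}
By compactness, the conclusions of Lemmas \ref{lem:commute} and \ref{lem:concat} hold uniformly over compact sets. So if $R_0$ is large and $(z,i)\in\Sigma$, then $\Phi_{z,i}(w)=z*_iw$ maps $\Lambda_i$ into itself. Note that $z\in\Lambda_i$. Define
\[ \per(z,i)=\sup_{w\in\Lambda_i}\ \limsup_{n\to\infty}\frac1n\,\ell\big(\Phi_{z,i}^n(w)\big). \]
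By Lemma \ref{lem:concat}(1), $\per(z,i)-\ell(z)$ is bounded on $\Sigma$. By Lemma \ref{lem:finite}, the level sets of $\per$ are finite.

Consider one term, and suppose that $\pi_u(b)\pi_s(a)e_R\ep_z\ne0$. Put $z'=TSz$. Then $p'(z)\in\supp a$ and $q'(Sz)\in\supp b$. If $R$ is large, the following statements hold for all such $z$. By Lemma \ref{lem:commute}, $q'(z)$ is close to $q'(Sz)$ and $p'(z')$ is close to $p'(Sz)$, so $(z,j)$ and $(z',i)$ lie in $\Sigma$. By Lemma \ref{lem:concat}(2),
\[ q'(\Phi_{z,j}(\Lambda_j))\subset N\qquad\text{and}\qquad q'(\Phi_{z',i}(\Lambda_i))\subset TN. \]
By Lemma \ref{lem:concat}(2) and \eqref{eq:omega}, every $w\in\Lambda$ with $q'(w)\in N$ satisfies
\[ \Phi_{z',i}(Tw)=(TSz)*_i(Tw)=T\big((Sz)*_i(Tw)\big)=T(z*_jw)=T\,\Phi_{z,j}(w). \]
Thus $T$ conjugates the two maps on subsets which contain their ranges. It changes the length there by a bounded amount, so $\per(z,j)=\per(z',i)$.

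For large $R$, therefore, $F_R$ is block diagonal for the partition of $\Lambda\times I$ into the level sets of $\per$ and the single points outside $\Sigma$. These sets are finite, so each block is a compact perturbation of the identity and has index zero. Hence the Fredholm operator $F_R$ has index zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1) and Section \ref{sec:duality}, the K-groups are finitely generated. By \eqref{eq:euler} and Proposition \ref{prop:index}, $K_0(R^s)$ and $K_1(R^s)$ have the same rank. Duality and the Universal Coefficient Theorem give
\[ K_j(R^u)\cong K^{j+1}(R^s)\cong\mathrm{Hom}(K_{j+1}(R^s),\Z)\oplus\mathrm{Ext}(K_j(R^s),\Z)\cong K_j(R^s). \]
By the Universal Coefficient Theorem again, $R^s$ and $R^u$ are $KK$-equivalent.
\end{proof}

\section{Examples of hyperbolic pairs}

In this section we prove Theorem \ref{thm:examples}, taking parts (b), (c) and (a) in turn, and then Corollary \ref{cor:main}.

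\subsection{Smale spaces and hyperbolic flows}

Let $(M,\varphi_t)$ be the suspension of a Smale space, or a hyperbolic set as in Theorem \ref{thm:examples}(b). Write $\sim_s$ and $\sim_u$ for strong stable and unstable equivalence. We use only the local product structure and the uniform contraction of local stable and unstable sets; see \cite[Sections 2 and 3]{KPW} and \cite{FH}. Neither requires recurrence.

Let $A$ be a countable disjoint union of open subsets of strong unstable sets, with the leaf topology, which meets every weak stable set. Put
\[ \mathcal G^s=\{(a,m,x)\in A\times\R\times M\mid a\sim_s\varphi_m(x)\}. \]
Through each of its points there is a local section $x\mapsto(a(x),m(x),x)$, obtained by flowing forward for a long fixed time, using the local product structure, and flowing back. The functions $a(x)$ and $m(x)$ are constant on small local strong stable sets. These sections define the topology of $\mathcal G^s$. Their restrictions to $A$ define the \'etale topology of the weak stable groupoid $G=\{(a,m,a')\mid a\sim_s\varphi_m(a')\}$, and $\mathcal G^s\to M$ is a principal $G$-bundle. Reversing time, we define $B$, $\mathcal G^u$ and $H$.

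For a Smale space $(X,\varphi)$, take for $A$ a $\varphi$-invariant countable union of unstable classes in $X\subset M$ which meets every stable class. Then the middle coordinate in $G$ is an integer, and $C^*(G)$ is the stable Ruelle algebra. In the irreducible case one may take the unstable classes of a periodic orbit, and one obtains the algebra of \cite{KPW}.

Let $Y=\mathcal G^s\times_M\mathcal G^u$, with $p=a$, $q=b$ and
\[ (a,m,b,n,x)+t=(a,m-t,b,n-t,\varphi_t(x)). \]
This is a principal $G\times H$-bundle over $M$, which gives (H3). The functions $-m$ and $-n$ increase at unit speed and are invariant under $H$ and $G$ respectively, which gives (H1). The local product structure says that $(a,b,m)$ are local coordinates on $Y$, which gives (H2).

For (H4) we work in $H\backslash Y=\mathcal G^s$. For a pair $(a,m,x)$, $(a,m',x')$ put $\beta^s=m'-m$. The points to be compared are
\[ (a,m-t,\varphi_t(x))\qquad\text{and}\qquad(a,m-t,\varphi_{t+m'-m}(x')). \]
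As $t\to\infty$, their last coordinates lie in a common local strong stable set and their distance tends to zero, uniformly near the given pair. Cover $M$ by compact subsets of the domains of finitely many local sections. For large $t$ a single element of $G$ moves both points onto one of these sections, where they are close. So $d^s\to0$ uniformly. The other half of (H4) follows by reversing time.

\subsection{Hyperbolic groups}

A non-elementary hyperbolic group $\Gamma$ has a left invariant, roughly geodesic, hyperbolic metric $d$ which is quasi-isometric to a word metric, and whose Gromov products $(\cdot|\cdot)_o$ extend continuously to $\Gamma\cup\partial\Gamma$ \cite{Min,NS}. Then $b_\xi(\gamma)=\lim_{x\to\xi}(d(\gamma,x)-d(1,x))$ is continuous in $\xi\in\partial\Gamma$. We use the geodesic flow in the usual Hopf coordinates (compare \cite{Gro,Min}):
\[ F=\{(\xi,\eta,t)\in\partial\Gamma\times\partial\Gamma\times\R\mid\xi\ne\eta\},\qquad \gamma(\xi,\eta,t)=(\gamma\xi,\gamma\eta,t+b_\xi(\gamma^{-1})). \]
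For each $(\xi,\eta,t)$ choose $o\in\Gamma$ on a rough geodesic from $\eta$ to $\xi$, with $b_\xi(o)+t$ uniformly bounded. The map $o:F\to\Gamma$ is equivariant up to bounded error, and a subset of $F$ is bounded exactly when its image is finite. So $\Gamma$ acts properly and cocompactly on $F$.

Let $Y=(\Gamma\times\Gamma)\times_\Gamma F$ be the space induced from the diagonal subgroup. On the class of $(\gamma_1,\gamma_2,\xi,\eta,t)$ put $p=\gamma_1\xi$ and $q=\gamma_2\eta$. Properness and cocompactness are preserved by induction, so (H3) holds. Normalizing $\gamma_1$ or $\gamma_2$ to $1$ identifies $Y$ with $\Gamma\times F$, from which (H1) and (H2) are immediate. Both $H\backslash Y$ and $G\backslash Y$ are $F$.

For (H4), take two points of $F$ with the same $\xi$, and let $\beta^s$ equalize their last coordinates. We must compare $(\xi,\eta,t)$ and $(\xi,\eta',t)$ as $t\to\infty$. With $o=o(\xi,\eta,t)$ we have $(\eta|\eta')_o\ge t-C$, uniformly for $\eta$ and $\eta'$ away from $\xi$. After translation by $o^{-1}$, the first point lies in a fixed compact set, the two points share their first and last coordinates, and $(o^{-1}\eta|o^{-1}\eta')_1\to\infty$. So $d^s\to0$ uniformly. In the coordinate $t'=2(\xi|\eta)_1-t$ the action is $t'\mapsto t'+b_\eta(\gamma^{-1})$, so the same argument gives the other half of (H4).

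\subsection{Hyperbolic groupoids}\label{sec:groupoids}

We first state what we use from Nekrashevych's theory; see \cite[Chapter 4]{Nek3}, and \cite[Section 2, in particular Proposition 2.4]{Nek2}. A locally diagonal Smale quasi-flow is equivalent to a Hausdorff groupoid of germs $\fH$ with the following properties.
\begin{enumerate}
\item[(Q1)] The unit space is a finite disjoint union of products $A_i\times B_i$ of locally compact metric spaces. Each arrow $f$ is the germ of a product of two bi-Lipschitz maps, whose germs we denote by $P_1(f)$ and $P_2(f)$. There are bounded open sets $A_i^\circ\subset A_i$ and $B_i^\circ\subset B_i$ such that $X_0=\bigsqcup A_i^\circ\times B_i^\circ$ meets every orbit. Put $X=\overline{X_0}$ and $\fH_0=\fH|_{X_0}$.
\item[(Q2)] There are $\eta>0$ and $\nu:\fH|_X\to\R$ with $|\nu(ff')-\nu(f)-\nu(f')|\le\eta$, and with $|\nu-\nu(f)|\le\eta$ near each $f$. The sets $\{|\nu|\le R\}$ are bounded.
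\item[(Q3)] There are $\lambda<1$ and a finite family of product maps $F$, whose germs lie in $\fH$. Each $F$ maps an open subset of some $A_i\times B_i$ into some $A_j\times B_j$. Its second factor is defined on all of $B_i$, the inverse of its first factor is defined on all of $A_j$, and both are $\lambda$-contractions. There is a compact set $S$ of germs of these maps with $s(S)=r(S)=X$ and $\nu>2\eta$ on $S$.
\item[(Q4)] (Local diagonality.) If $f\in\fH_0$ and $P_1(f)$ or $P_2(f)$ is a unit, then $f$ is a unit.
\end{enumerate}
The \emph{Ruelle groupoids} are, up to equivalence, the groupoids of germs $G$ and $H$ generated by $P_1(\fH_0)$ and $P_2(\fH_0)$. If $\fG$ is a minimal hyperbolic groupoid, then its geodesic quasi-flow is a locally diagonal Smale quasi-flow, whose Ruelle groupoids are equivalent to $\fG$ and $\fG^\top$.

We must turn the quasi-flow into a flow, as Gromov \cite{Gro} did for hyperbolic groups. Write $S$ as a finite union of compact sets $S_F$, each consisting of germs of one map $F$. Cover $X$ by finitely many compact sets $X_E$, each in the domain of a bi-Lipschitz product map $E$ which has germs in $\fH$ and range in $X_0$. Put $K=\bigcup E(X_E)$.

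For $x\in X_0$ choose arrows $s_k\in S_{F_k}$ from $x_{k-1}$ to $x_k$, for $k\in\Z$, with $x_0=x$. Choose $E_k$ with $x_k\in X_{E_k}$. Let $u_k$ be the germ at $x$ of $E_kF_k\cdots F_1$ if $k\ge0$, and of $E_kF_{k+1}^{-1}\cdots F_0^{-1}$ if $k<0$. Then $r(u_k)\in K$, and the arrows $u_{k+1}u_k^{-1}$ lie in a fixed compact subset of $\fH_0$. By (Q2) and (Q3) there is $C$, independent of $x$, with
\begin{equation}\label{eq:growth}
\eta k-C\le\pm\nu(u_{\pm k})\le Ck+C\qquad(k\ge0).
\end{equation}
We call a function on $\fH_0$ locally Lipschitz if it is so on bisections, as a function of the source.

\begin{lemma}\label{lem:cocycle}
There is a locally Lipschitz cocycle $c:\fH_0\to\R$ such that $c(f)\to\pm\infty$ uniformly as $\nu(f)\to\pm\infty$. The action $f(s(f),t)=(r(f),t-c(f))$ of $\fH_0$ on $X_0\times\R$ is proper and cocompact.
\end{lemma}

\begin{proof}
Let $\kappa\ge0$ be a Lipschitz function with compact support in $X_0$, equal to $1$ on $K$. By (Q2) and a partition of unity, there is a locally Lipschitz $\psi:\fH_0\to[0,1]$ which is $1$ where $\nu\ge2\eta$ and $0$ where $\nu\le-2\eta$. Put
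\[ c(f)=\sum_{u\in\fH_0,\ s(u)=r(f)}\kappa(r(u))\,\big(\psi(uf)-\psi(u)\big). \]
Only arrows with $|\nu(u)|\le|\nu(f)|+3\eta$ contribute. For $f$ in a compact set, the contributing arrows therefore lie in a compact subset of $\fH_0$, and so $c$ is locally Lipschitz. The substitution $u\mapsto uf$ shows that $c(ff')=c(f)+c(f')$.

If $\nu(f)>5\eta$, no term is negative. Each $u$ with $r(u)\in K$ and $3\eta-\nu(f)\le\nu(u)\le-2\eta$ contributes $1$. By \eqref{eq:growth}, applied at $x=r(f)$, the number of such $u$ tends to infinity with $\nu(f)$, uniformly. Passing to inverses gives the statement for $-\infty$.

Properness now follows from (Q2). For each $x$, the sequence $c(u_k)$ runs from $-\infty$ to $+\infty$ with steps bounded by a fixed $C'$. So every orbit meets $K\times[0,C']$.
\end{proof}

Let $Y$ be the space of quadruples $(g,h,x,t)\in G\times H\times X_0\times\R$ with $x=(s(g),s(h))$, modulo the relation
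\[ (gP_1(f),\,hP_2(f),\,s(f),\,t)\sim(g,\,h,\,r(f),\,t-c(f))\qquad(f\in\fH_0). \]
The groupoids $G$ and $H$ act by left multiplication, with $p=r(g)$ and $q=r(h)$, and the flow translates $t$. Omitting $h$, we obtain the set $H\backslash Y$ of classes $[g,x,t]$.

We do not yet use any separation property of these spaces. For two sequences in $H\backslash Y$, write $w_n\approx w_n'$ if every subsequence has a further subsequence along which
\[ w_n=[g_n,x_n,t_n],\qquad w_n'=[g_n,x_n',t_n'], \]
where $(x_n,t_n)$ and $(x_n',t_n')$ converge to the same point of $X_0\times\R$.

This relation is transitive. Indeed, suppose also that $w_n'=[\bar g_n,\bar x_n',\bar t_n']$ and $w_n''=[\bar g_n,\bar x_n'',\bar t_n'']$ in the same way. The two representatives of $w_n'$ differ by arrows $f_n$ with source $\bar x_n'$. By Lemma \ref{lem:cocycle} we may assume that $f_n$ converges, so that the $f_n$ are eventually germs of one product map. Its germ $f_n'$ at $\bar x_n''$ has $P_1(f_n')=P_1(f_n)$, since $\bar x_n'$ and $\bar x_n''$ have the same first coordinate. Applying $f_n'$ gives the required representative of $w_n''$.

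\begin{lemma}\label{lem:asymptotic}
Each pair $((g,x,t),(g',x',t'))$ with $r(g)=r(g')$ has a neighbourhood, in the space of such pairs, carrying a bounded function $\beta$ with the following property. For every sequence of pairs in the neighbourhood, with values $\beta_n$, and every sequence $T_n\to+\infty$,
\[ [g_n,x_n,t_n+T_n]\approx[g_n',x_n',t_n'+\beta_n+T_n]. \]
\end{lemma}

\begin{proof}
First let $g=g'$ and $t=t'=0$, and let $(x,x')$ range over a compact set of pairs in $X_0$ with the same first coordinate. By (Q3), the map $F_k\cdots F_1$ chosen for $x$ is defined at $x'$, and takes it to within $O(\lambda^k)$ of $x_k$. So for $k$ beyond a fixed $k_0$, the map $E_kF_k\cdots F_1$ has a germ $u_k'$ at $x'$. We have $P_1(u_k')=P_1(u_k)$, and the ranges of $u_k'$ and $u_k$ are at distance $O(\lambda^k)$.

The arrows $u_{k+1}u_k^{-1}$ and $u_{k+1}'(u_k')^{-1}$ are germs of the same map $E_{k+1}F_{k+1}E_k^{-1}$. There are finitely many such maps, and the first germ is taken in a fixed compact subset of the domain. So the values of $c$ on the two arrows differ by $O(\lambda^k)$. Hence $c(u_k')-c(u_k)$ converges uniformly to a bounded function $\beta(x,x')$. Given a large $T$, choose $k$ with $|T-c(u_k)|\le C'$. Then $k\to\infty$ uniformly as $T\to\infty$, and
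\begin{align*}
[g,x,T]&=[gP_1(u_k)^{-1},\ r(u_k),\ T-c(u_k)],\\
[g,x',T+\beta]&=[gP_1(u_k)^{-1},\ r(u_k'),\ T+\beta-c(u_k')].
\end{align*}
This proves the assertion in the first case, for arbitrary $g_n$.

In general write $g^{-1}g'=P_1(f_1)\cdots P_1(f_m)$, and put $g_j=gP_1(f_1)\cdots P_1(f_j)$. Each of the pairs $(x,r(f_1))$, $(s(f_j),r(f_{j+1}))$ and $(s(f_m),x')$ has a common first coordinate, and
\[ [g_{j-1},r(f_j),T]=[g_j,s(f_j),T+c(f_j)]. \]
Nearby pairs have such a factorization with the same $m$ and with nearby $f_j$. The lemma follows from the first case and transitivity.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $f_n\in\fH_0$. If $s(f_n)$ and $r(f_n)$ converge in $X_0$ and $P_1(f_n)\to g$, then $f_n$ converges to an arrow $f$ with $P_1(f)=g$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the limits of $s(f_n)$ and $r(f_n)$. By Lemma \ref{lem:asymptotic}, suitable time translates of $[g,x,0]$ and $[r(g),x',0]$ have representatives with the same first entry. That is, there are $u,v\in\fH_0$ with sources $x,x'$ and $P_1(v)g=P_1(u)$. Take $u_n\to u$ and $v_n\to v$ with sources $s(f_n)$ and $r(f_n)$. Then $P_1(v_nf_nu_n^{-1})$ converges to a unit, so it is a unit for large $n$. By (Q4), $f_n=v_n^{-1}u_n$ for large $n$, and this converges to $v^{-1}u$.
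\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
The assumptions are symmetric, so the last two lemmas have mirror versions. Lemma \ref{lem:proper}, applied to units, shows that $G^0$ is closed in $G$. So $G$ is Hausdorff, and likewise $H$.

By (Q4) and Lemma \ref{lem:proper}, $\fH_0$ acts freely and properly on the space of pairs $(g,x)$. The quadruples $(g,h,x,t)$ form a principal $H\times\R$-bundle over this space. Hence $Y$ is locally compact and Hausdorff, and $H\times\R$ acts freely and properly on it. With the mirror statement, this is (H1).

The triples $(g,h,x)$ form an open subset of $G\times H$. It maps onto $Z$ by a local homeomorphism, and the composition with $(p,q)$ is $r\times r$. This gives (H2). The space $Y$ is induced from the $\fH_0$-space $X_0\times\R$, so (H3) follows from Lemma \ref{lem:cocycle}. Finally, $w_n\approx w_n'$ implies $d^s(w_n,w_n')\to0$, because $d^s$ is continuous and $G$-invariant. So (H4) is Lemma \ref{lem:asymptotic} and its mirror.
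\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorems \ref{thm:main} and \ref{thm:examples} and the Kirchberg--Phillips theorem \cite{Phi}, it remains to show that $C^*(G)$ and $C^*(H)$ are simple and purely infinite. Both $G$ and $H$ are Hausdorff groupoids of germs, hence essentially free. By \cite{Ana} it suffices to show that they are minimal and locally contracting.

One of them, say $G$, is minimal by hypothesis. Let $b\in H^0$. The set $p(q^{-1}(b))$ is open and invariant, so it is $G^0$. Choose a compact set $L\subset Y$ meeting every $G\times H$-orbit, and a compact set $L'\subset q^{-1}(b)$ with $p(L')\supset p(L)$. Given $y\in Y$, write $y_n=g_nh_n(y-n)\in L$ and choose $y_n'\in L'$ with $p(y_n')=p(y_n)$. By (H4) and Lemma \ref{lem:move}(2), suitable $G\times H\times\R$-translates of $y_n'$ converge to $y$. So $q(y)$ lies in the closure of the orbit of $b$, and $H$ is minimal.

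If $H^0$ had an isolated point, it would be discrete and $C^*(H)$ would be Morita equivalent to $\C$, contrary to Theorem \ref{thm:main}(2). Now let $b\in H^0$ and $x=(a,b)\in X_0$. Consider the inverse of the map defining $u_{-k}$. Its second factor takes a ball of fixed radius, centred in a fixed compact subset of $H^0$, to within $O(\lambda^k)$ of $b$. By minimality, some fixed neighbourhood of $b$ can be moved into each of these balls by a bisection. So bisections of $H$ move this neighbourhood into arbitrarily small neighbourhoods of $b$. Since $b$ is not isolated, $H$ is locally contracting. The same argument applies to $G$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:remarks}

\subsection{Local diagonality is needed}

Consider the edge shift of the matrix $\left[\begin{smallmatrix}1&1\\0&2\end{smallmatrix}\right]$. Theorem \ref{thm:examples}(b) applies to it, and both Ruelle algebras have $K_0\cong K_1\cong\Z$. One of the two groupoids is a groupoid of germs. The other has an isolated fixed point, whose isotropy is lost on passing to germs. The algebra of its groupoid of germs is, up to Morita equivalence, an extension of $\mathcal O_2$ by $\K$, and so has $K_1=0$. The algebras of the two groupoids of germs are therefore not dual. Here (Q4) fails, and the dual groupoid must retain isotropy which acts trivially.

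\subsection{Non-Hausdorff groupoids}

The groupoid of germs of a contracting self-similar group need not be Hausdorff, as the Grigorchuk group shows. Such groupoids are not covered by our theorems, and we do not know whether their algebras have duals defined by the dynamics.

\subsection{A geometric isomorphism}

The classes $\delta$ and $\Delta$ are explicit, but the $KK$-equivalence in Theorem \ref{thm:main}(2) comes from the Universal Coefficient Theorem. We do not know for which hyperbolic pairs it can be realized by a geometric cycle.

\end{document}
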